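\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Affine isoperimetry on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

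\begin{document}

\maketitle

\begin{abstract}
We prove that the functional affine isoperimetric inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner holds, with its sharp constant, on weighted Riemannian manifolds of positive Bakry--\'Emery Ricci curvature, with equality only for Gaussian measures on Euclidean space. We deduce a strengthening of Bishop's volume inequality in terms of the determinant of the Ricci tensor, and a logarithmic affine isoperimetric inequality, with asymptotically sharp constant, for convex bodies in manifolds of nonnegative Ricci curvature.
\end{abstract}

\section{Introduction}

The \emph{affine surface area} of a convex body $K\subseteq\RR^n$ is
\[
\Omega(K):=\int_{\partial K}\kappa^{\frac1{n+1}}\,d\cH^{n-1},
\]
where $\kappa$ is the Gauss curvature and $\cH^{n-1}$ is Hausdorff measure. It is the rate at which floating bodies lose volume \cite{SW} and illumination bodies gain volume \cite{Wer}. The central fact about it is the affine isoperimetric inequality \cite[Section 10.5]{Sc}:
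\begin{equation}\label{eq:aii}
\frac{\Omega(K)}{\Vol(K)}\le n\left(\frac{\omega_n}{\Vol(K)}\right)^{\frac2{n+1}},
\end{equation}
where $\omega_n$ is the volume of the unit ball. Equality holds exactly for ellipsoids.

\medskip
Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW} found the functional form of \eqref{eq:aii}, also known as the reverse logarithmic Sobolev inequality. For a smooth log-concave probability measure $d\mu=e^{-\vphi}dx$ on $\RR^n$ it reads
\begin{equation}\label{eq:aksw}
2\int\vphi\,d\mu+\int\log\det\Hess\vphi\,d\mu\le n\log(2\pi e).
\end{equation}
They derived it from \eqref{eq:aii}. A second proof, based on the Blaschke--Santal\'o inequality, was given in \cite{CFGLSW}, where Gaussian measures were shown to be the only extremizers. Logarithmic inequalities of the same kind for convex bodies appear in \cite{PW}.

\medskip
The functional $\Omega$ keeps its geometric meaning in curved spaces. This was shown for constant curvature in \cite{BW,ABW}, and for manifolds with Ricci curvature bounded below by Assouline, Sch\"utt and Werner \cite{ASW}. It is natural to ask whether the inequalities survive as well. On the sphere there are results of Besau and Werner \cite{BW2}. On a general manifold, however, there is no Steiner symmetrization, polarity or Legendre transform, so the Euclidean proofs do not apply. In this paper we show that \eqref{eq:aksw} is nevertheless a theorem about Ricci curvature.

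\begin{definition}[Weighted manifold]\normalfont
A \emph{weighted manifold} is a triple $(M,g,\mu)$, where $(M,g)$ is a smooth connected Riemannian manifold and $\mu=e^{-\vphi}\Vol$ is a probability measure with $\vphi$ smooth. We require that $M$ be either complete without boundary, or compact with convex boundary. Its \emph{entropy} and \emph{Bakry--\'Emery Ricci tensor} are
\[
S(\mu):=\int_M\vphi\,d\mu\qquad\text{and}\qquad\Ric_\vphi:=\Ric+\Hess\vphi .
\]
\end{definition}

Here a boundary is \emph{convex} if its second fundamental form $\sff(v,w)=\langle\nabla_v\nu,w\rangle$ with respect to the outer unit normal $\nu$ is positive semidefinite. Eigenvalues and determinants of tensors are taken with respect to $g$.

\begin{Theorem}\label{thm:main}
Let $(M,g,\mu)$ be an $n$-dimensional weighted manifold with $\Ric_\vphi\ge0$. Assume that $\vphi$ and the logarithms of the eigenvalues of $\Ric_\vphi$ are $\mu$-integrable. Then
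\begin{equation}\label{eq:main}
2S(\mu)+\int_M\log\det\Ric_\vphi\,d\mu\le n\log(2\pi e).
\end{equation}
Equality holds if and only if $(M,g)$ is isometric to $\RR^n$ and $\mu$ is a Gaussian measure.
\end{Theorem}

No assumption is made on the curvature of $g$ alone, and $\vphi$ need not be convex. The integrability hypotheses are automatic when $M$ is compact and $\Ric_\vphi>0$. For $M=\RR^n$ we obtain a new proof of \eqref{eq:aksw}. Applied to cones, the same inequality yields Bishop's volume comparison theorem in a stronger form. We write $\overline f$ for the mean of $f$ with respect to the Riemannian volume, and $S^n$ for the unit sphere.

\begin{Theorem}\label{thm:bishop}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$.
\begin{enumerate}[(i)]
\item If $\Ric>0$, then
\[
\frac{\Vol(M)}{\Vol(S^n)}\le1.37\cdot\exp\left(-\frac12\,\overline{\log\det\frac{\Ric}{n-1}}\right).
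\]
\item If $\Ric\ge(n-1)g$, then
\[
\frac{\Vol(M)}{\Vol(S^n)}\le\exp\left(-\frac12\,\overline{\log\det\frac{\Ric+2g}{n+1}}\right),
\]
with equality only for the unit sphere.
\end{enumerate}
\end{Theorem}

The closest earlier result is due to Kwong \cite{Kw}, who bounded the same ratio by the arithmetic mean of $\det(\Ric/(n-1))^{-1/2}$, using Jacobi field comparison. Theorem \ref{thm:bishop} replaces the arithmetic mean by the geometric mean, at the price of the factor $1.37$ in (i) and the shift by $2g$ in (ii).

\medskip
We return to convex bodies. Let $K$ be a compact connected Riemannian manifold with smooth convex boundary, for instance a smooth convex body in the sense of \cite{ASW}. The nearest-point map $K\to\partial K$ is defined almost everywhere. It pushes the volume forward to a measure $h\,d\cH^{n-1}$, where $h(x)$ measures the thickness of $K$ beneath $x$. For the probability measure $d\sigma:=h\,d\cH^{n-1}/\Vol(K)$ we have
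\[
\frac{\Omega(K)}{\Vol(K)}=\int_{\partial K}\frac{\kappa^{\frac1{n+1}}}{h}\,d\sigma .
\]
By \cite{ASW}, the integrand is proportional to the local relative growth rate of the illumination body. Thus \eqref{eq:aii} bounds the arithmetic mean of this rate. We bound its geometric mean.

\begin{Theorem}\label{thm:body}
Let $K$ be as above, of dimension $n\ge2$ and with $\Ric\ge0$. Then
\begin{equation}\label{eq:body}
\exp\left(\int_{\partial K}\log\frac{\kappa^{\frac1{n+1}}}{h}\,d\sigma\right)\le(2\pi e^2)^{\frac1{n+1}}\cdot n\left(\frac{\omega_n}{\Vol(K)}\right)^{\frac2{n+1}}.
\end{equation}
In particular, if $\kappa\ge1$ then $\Vol(K)<7\,\omega_n$.
\end{Theorem}

The factor $(2\pi e^2)^{1/(n+1)}$ tends to $1$ as $n\to\infty$, and without it Euclidean balls give equality. The last assertion may be compared with the theorem of Yan and Zhu \cite{YZ} that a complete manifold with $\Ric\ge0$ and $\sff\ge g$ is compact. We do not prove \eqref{eq:aii} itself under the hypothesis $\Ric\ge0$, and we do not know whether it holds. It would imply Wang's conjecture \cite{XW} that $\cH^{n-1}(\partial K)\le n\omega_n$ whenever $\Ric\ge0$ and $\sff\ge g$.

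\medskip
To prove Theorem \ref{thm:main} we ask how much can be learned about a $\mu$-random point from an observation whose Fisher information tensor is at most $\tau g$. There are three steps. First we bound this quantity from above, by running the heat flow and studying a tensorial Riccati inequality. Next we bound it from below by the entropy. Finally we let $\tau\to\infty$ and analyze equality.

\medskip
Mutual information under log-concave measures on $\RR^n$ was estimated through Fisher information in \cite{ALPC}. The Fisher tensor of the heat kernel was studied by Chow and Koirala \cite{CK}, and used by Koirala \cite{Ko} to bound volume growth up to dimensional constants; see also \cite{An}. The new point here is a way to keep every eigenvalue of $\Ric_\vphi$ without any loss. We test the Riccati inequality against a spectral function of a Schr\"odinger operator on symmetric tensors, and control its quadratic term by a matrix version of Schur's test.

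\medskip
Section \ref{sec:prelim} introduces these tools. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:bishop} and \ref{thm:body} in Section \ref{sec:applications}. Two elementary constructions are deferred to the Appendix.

\section{Heat flow on weighted manifolds}\label{sec:prelim}

\subsection{Basic definitions and facts}

In Sections \ref{sec:prelim} and \ref{sec:proof}, $(M,g,\mu)$ is a weighted manifold with $\Ric_\vphi\ge0$, and $\Sigma:=\partial M$ may be empty. We identify symmetric $2$-tensors with self-adjoint endomorphisms, so that $g$ becomes $\Id$, and we extend $\sff$ by $\sff\,\nu=0$.

\medskip
A \emph{cutoff} is a compactly supported Lipschitz function $\chi:M\to[0,1]$. By completeness there is a sequence of cutoffs tending pointwise to $1$ with $\|\nabla\chi\|_\infty\to0$. We abbreviate the limit along this sequence by $\chi\to1$.

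\medskip
Let $L:=\tr\nabla^2-\nabla_{\nabla\vphi}$, acting on functions and tensors. Let $P_t=e^{tL}$ be the heat semigroup on functions, with the Neumann condition on $\Sigma$. For a bounded smooth function $f$ with bounded gradient, we use the following standard facts; see \cite[Chapters 3 and 4]{BGL}, and \cite[Chapter 3]{FYW} for the case of convex boundary.
\begin{enumerate}[(i)]
\item $P_t1=1$, and $P_tf\to\int f\,d\mu$ in $L^2(\mu)$ as $t\to\infty$.
\item $|\nabla P_tf|^2\le P_t|\nabla f|^2$ and $2t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2$.
\item For $t>0$, the functions $|\Hess P_tf|^2$ and $\Ric_\vphi(\nabla P_tf,\nabla P_tf)$ are $\mu$-integrable.
\end{enumerate}
Fact (iii) follows by integrating Bochner's formula against $\chi^2$ and letting $\chi\to1$, since $LP_tf\in L^2(\mu)$.

\subsection{Channels}

\begin{definition}[Channel]\normalfont
A \emph{channel} is a finite family $u=(u_j)$ of smooth functions on $M$ with $\inf u_j>0$ and $\sum_ju_j=1$. Its \emph{Fisher tensor}, \emph{pointwise information} and \emph{mutual information} are
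\[
G_u:=\sum_j\frac{\nabla u_j\otimes\nabla u_j}{u_j},\qquad
D_u:=\sum_ju_j\log\frac{u_j}{\int u_j\,d\mu},\qquad
\cI(u):=\int_MD_u\,d\mu .
\]
We call $u$ a \emph{$\tau$-channel} if $G_u\le\tau\,\Id$.
\end{definition}

One may think of $u_j(x)$ as the probability of observing the symbol $j$ at the point $x$. Jensen's inequality gives $D_u\ge0$. We write $G_t$ and $D_t$ for the quantities associated with the channel $P_tu=(P_tu_j)$.

\begin{lemma}\label{lem:flow}
Let $u$ be a $\tau$-channel. Then
\[
G_t\le\frac{\tau}{1+2\tau t}\,\Id,\qquad(\partial_t-L)D_t=-\tr G_t,\qquad\cI(u)=\int_0^\infty\!\!\int_M\tr G_t\,d\mu\,dt .
\]
\end{lemma}

\begin{proof}
For constants $c_j$, set $F=\sum c_ju_j$ and $V=\sum c_j^2u_j-F^2$. We claim that $G_u\le\tau\,\Id$ if and only if $|\nabla F|^2\le\tau V$ for all choices of the $c_j$. One direction is Cauchy--Schwarz applied to $\nabla F=\sum(c_j-F)\nabla u_j$. For the other, fix a point and a unit vector $v$ there, and take $c_j=\partial_vu_j/u_j$. At that point $\partial_vF=V=G_u(v,v)$, which proves the claim.

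For the channel $P_tu$, the function corresponding to $V$ is
\[
P_tV+P_t(F^2)-(P_tF)^2\ge\left(\tau^{-1}+2t\right)|\nabla P_tF|^2,
\]
by fact (ii). This gives the first assertion. The second follows from the identity $(\partial_t-L)(f\log f)=-|\nabla f|^2/f$ for positive solutions $f$ of the heat equation. Integration by parts gives $\frac d{dt}\cI(P_tu)=-\int\tr G_t\,d\mu$, and $\cI(P_tu)\to0$ by fact (i).
\end{proof}

\subsection{A Schr\"odinger operator on symmetric tensors}

Consider the Hilbert space of square-integrable symmetric tensors, with inner product $(Q,Q'):=\int\tr(QQ')\,d\mu$. Define
\begin{equation}\label{eq:form}
a(Q,Q'):=\int_M\Big(\tfrac12\langle\nabla Q,\nabla Q'\rangle+\tr(\Ric_\vphi QQ')\Big)d\mu+\int_\Sigma\tr(\sff\,QQ')\,e^{-\vphi}d\cH^{n-1}.
\end{equation}
The domain $\Dom(a)$ consists of those $Q\in W^{1,2}(\mu)$ with $\int\tr(\Ric_\vphi Q^2)\,d\mu<\infty$ and $Q\nu=0$ on $\Sigma$. The form $a$ is closed, densely defined and nonnegative. Let $A\ge0$ be the associated self-adjoint operator. For $s>0$ set
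\begin{equation}\label{eq:resolvent}
\cR(s):=\big(\Id,(A+s)^{-1}\Id\big)=\max_{Q\in\Dom(a)}\big\{2(\Id,Q)-s(Q,Q)-a(Q,Q)\big\}.
\end{equation}
In what follows, $Q\ge0$ means that $Q$ is positive semidefinite almost everywhere.

\begin{lemma}\label{lem:positive}
If $F\ge0$, then $e^{-rA}F\ge0$ for all $r>0$.
\end{lemma}

\begin{proof}
We use the argument of Beurling and Deny. On symmetric matrices, the map $Q\mapsto|Q|:=(Q^2)^{1/2}$ commutes with orthogonal conjugation and preserves kernels. It is $1$-Lipschitz in the Hilbert--Schmidt norm, because $\tr(QQ')\le\tr(|Q||Q'|)$. It therefore preserves $\Dom(a)$, and $a(|Q|,|Q|)\le a(Q,Q)$.

The tensor $(A+s)^{-1}F$ is the unique minimizer of $a(Q,Q)+s(Q,Q)-2(F,Q)$. Replacing $Q$ by $|Q|$ does not increase this expression, so the minimizer is nonnegative. To conclude, use $e^{-rA}=\lim_{k\to\infty}(1+rA/k)^{-k}$.
\end{proof}

\begin{lemma}[Schur's test]\label{lem:schur}
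For every bounded measurable symmetric tensor $Q$ and every $r>0$,
\[
\big(Q,e^{-rA}Q\big)\le\big(Q^2,e^{-rA}\Id\big).
\]
\end{lemma}

\begin{proof}
Applying step functions to $Q$, we approximate it uniformly by finite sums $\sum q_iE_i$. Here the $q_i$ are real constants, and the $E_i$ are measurable fields of mutually orthogonal projections with $\sum E_i=\Id$. It suffices to treat such a sum. The numbers $b_{ij}:=(E_i,e^{-rA}E_j)$ are symmetric in $i,j$, and nonnegative by Lemma \ref{lem:positive}. Hence
\[
\big(Q,e^{-rA}Q\big)=\sum_{i,j}q_iq_jb_{ij}\le\sum_{i,j}q_i^2b_{ij}=\big(Q^2,e^{-rA}\Id\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

All three theorems will follow from the next proposition.

\begin{proposition}\label{prop:key}
If $\Ric_\vphi\ge0$ and $\vphi\in L^1(\mu)$, then for every $\tau>0$,
\[
2S(\mu)+n\log\frac{\tau}{2\pi e}\le\int_0^\tau\cR(s)\,ds .
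\]
\end{proposition}

In Steps I and II we show that the supremum of $2\cI(u)$ over all $\tau$-channels lies between the two sides.

\subsection{Step I: the upper bound}

\begin{lemma}[Riccati inequality]\label{lem:riccati}
Let $u$ be a $\tau$-channel. For $t>0$ we have $G_t\in\Dom(a)$, and for every $W\in\Dom(a)$ with $W\ge0$,
\begin{equation}\label{eq:riccati}
(\partial_tG_t,W)+2a(G_t,W)+2(G_t^2,W)\le0 .
\end{equation}
The map $t\mapsto G_t$ into $L^2(\mu)$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $f_j=P_tu_j$. These functions are bounded below and have bounded gradients, uniformly in $t$. The maps $t\mapsto f_j\in W^{1,2}(\mu)$ are continuous on $[0,\infty)$ and smooth on $(0,\infty)$, which gives the last assertion. Fact (iii) and the Neumann condition give $G_t\in\Dom(a)$.

Bochner's formula reads $(\partial_t-L)\nabla f_j=-\Ric_\vphi\nabla f_j$. Setting $X_j=\Hess\log f_j$, we get from the product rule
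\[
(\partial_t-L)G_t=-\Ric_\vphi G_t-G_t\Ric_\vphi-2\sum_jf_jX_j^2 .
\]
Since $\sum f_j=1$, we have $\sum f_jX_j=\sum\Hess f_j-G_t=-G_t$. Therefore
\[
\sum_jf_jX_j^2-G_t^2=\sum_jf_j(X_j+G_t)^2\ge0 .
\]

Differentiating the Neumann condition along $\Sigma$ gives $\Hess f_j(\nu,v)=-\sff(\nabla f_j,v)$ for $v$ tangent to $\Sigma$. Since $W\nu=0$, the vector $W\nabla f_j$ is tangent to $\Sigma$. Hence, on $\Sigma$,
\[
\langle\nabla_\nu G_t,W\rangle=-2\tr(\sff\,G_tW).
\]
If $W$ has compact support, we obtain \eqref{eq:riccati} by pairing the evolution equation with $W$ and integrating by parts. In general, apply this to $\chi^2W$ and let $\chi\to1$.
\end{proof}

\begin{proposition}\label{prop:upper}
Every $\tau$-channel satisfies $2\cI(u)\le\int_0^\tau\cR(s)\,ds$.
\end{proposition}

\begin{proof}
Let $m$ be the spectral measure of $A$ at the vector $\Id$, so that
\[
\int_0^\tau\cR(s)\,ds=\int\log(1+\tau/\lambda)\,dm(\lambda).
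\]
We may assume that this is finite, so $m(\{0\})=0$. For $t,\lambda\ge0$ define
\[
p_t(\lambda):=2\int_0^te^{-2\lambda r}dr+\frac{e^{-2\lambda t}}{\tau+\lambda},\qquad
q_t(\lambda):=1-\lambda p_t(\lambda)=\frac{\tau e^{-2\lambda t}}{\tau+\lambda}.
\]
Then $\partial_tp_t=2q_t$, and $p_t(\lambda)$ increases from $1/(\tau+\lambda)$ to $1/\lambda$ as $t$ goes from $0$ to $\infty$. Our test tensor is
\[
W_t:=p_t(A)\Id\in\Dom(A).
\]
The essential property of $p_t$ is that it is the Laplace transform of a positive function:
\[
p_t(\lambda)=2\int_0^\infty e^{-2\lambda r}\min\big\{1,e^{-2\tau(r-t)}\big\}\,dr .
\]
Thus $W_t\ge0$ by Lemma \ref{lem:positive}. Integrating Lemma \ref{lem:schur} against the same function gives
\begin{equation}\label{eq:schur}
(G_t^2,W_t)\ge\big(G_t,p_t(A)G_t\big).
\end{equation}

We have $AW_t=\Id-q_t(A)\Id$ and $\partial_tW_t=2q_t(A)\Id$. By \eqref{eq:riccati} and \eqref{eq:schur},
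\begin{align*}
\frac d{dt}(G_t,W_t)+2(G_t,\Id)
&\le4\big(G_t,q_t(A)\Id\big)-2\big(G_t,p_t(A)G_t\big)\\
&\le2\int\frac{q_t^2}{p_t}\,dm,
\end{align*}
where the last step is completion of the square. For $\lambda>0$,
\[
\int_0^\infty\frac{2q_t^2}{p_t}\,dt=\int_0^\infty\Big(\frac1{p_t}-\lambda\Big)\partial_tp_t\,dt=\log\Big(1+\frac\tau\lambda\Big)-\frac\tau{\tau+\lambda}.
\]
Integrate the differential inequality in $t$, using $(G_t,W_t)\ge0$ and Lemma \ref{lem:flow}. This gives
\[
2\cI(u)\le(G_0,W_0)+\int\Big(\log\Big(1+\frac\tau\lambda\Big)-\frac\tau{\tau+\lambda}\Big)dm(\lambda).
\]
Finally, $G_0\le\tau\,\Id$ and $W_0\ge0$, so $(G_0,W_0)\le\tau(\Id,W_0)=\int\frac\tau{\tau+\lambda}\,dm$.
\end{proof}

\subsection{Step II: the lower bound}

\begin{proposition}\label{prop:lower}
If $\vphi\in L^1(\mu)$, then for every $\tau>0$,
\[
\sup\{\cI(u):u\text{ is a $\tau$-channel}\}\ge S(\mu)+\frac n2\log\frac\tau{2\pi e}.
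\]
\end{proposition}

\begin{proof}
We start from a very fine channel on a compact set and smooth it by the heat flow. Fix a cutoff $\chi$ and $\eta>0$. Lemma \ref{lem:local} provides $\Theta>\tau$ and a $\Theta$-channel $u$ such that
\[
D_u\ge\vphi+\frac n2\log\frac\Theta{2\pi e}-\eta\qquad\text{on the support of }\chi .
\]
Set
\[
\theta_t:=\frac\Theta{1+2\Theta t},\qquad c_t:=-\frac n2\log\frac{\theta_t}{2\pi e},\qquad z_t:=D_t+c_t .
\]
Define $T<1/(2\tau)$ by $\theta_T=\tau$. Since $\partial_tc_t=n\theta_t$, Lemma \ref{lem:flow} shows that $P_Tu$ is a $\tau$-channel and that
\[
(\partial_t-L)z_t\ge0,\qquad z_t\ge c_t\ge\frac n2\log(4\pi et).
\]
Moreover, $z_0\ge\vphi-\eta$ on the support of $\chi$.

\medskip
To localize this inequality uniformly in $\Theta$, we compose with a concave function. For $k\ge1$ let
\[
\Psi(z):=\begin{cases}k(1-e^{-z/k})&z\ge0,\\2z+k\log(1-z/k)&z\le0.\end{cases}
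\]
This function is $C^2$, increasing and concave, and $\Psi(z)\to z$ as $k\to\infty$. With $z_-=\max\{-z,0\}$, it satisfies
\[
\Psi(z)\le z,\qquad|\Psi(z)|\le2|z|,\qquad\frac{\Psi'(z)^2}{|\Psi''(z)|}\le4k(1+z_-)^2 .
\]
The function $z_t$ satisfies the Neumann condition, so
\begin{align*}
\frac d{dt}\int\chi^2\Psi(z_t)\,d\mu
&\ge\int\Big(\chi^2|\Psi''(z_t)||\nabla z_t|^2-2\chi\Psi'(z_t)\langle\nabla\chi,\nabla z_t\rangle\Big)d\mu\\
&\ge-4k\|\nabla\chi\|_\infty^2\big(1+n|\log(4\pi et)|\big)^2 .
\end{align*}
The last expression is integrable on $(0,1/(2\tau))$. Hence there is a constant $C=C(n,k,\tau)$ such that
\[
\cI(P_Tu)+c_T=\int z_T\,d\mu\ge\int\chi^2\Psi(\vphi-\eta)\,d\mu-C\|\nabla\chi\|_\infty^2+c_T\int(1-\chi^2)\,d\mu .
\]
Here $c_T=-\frac n2\log(\tau/2\pi e)$, so the right-hand side does not depend on $\Theta$. Let $\eta\to0$, then $\chi\to1$, then $k\to\infty$. By dominated convergence the right-hand side tends to $S(\mu)$.
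\end{proof}

Propositions \ref{prop:upper} and \ref{prop:lower} together prove Proposition \ref{prop:key}.

\subsection{Step III: passage to the limit and equality}

Write $H=\Ric_\vphi$. For every symmetric matrix $Q$,
\[
2\tr Q-\tr\big((H+s)Q^2\big)=\tr(H+s)^{-1}-\big\|(H+s)^{1/2}\big(Q-(H+s)^{-1}\big)\big\|_{\mathrm{HS}}^2 .
\]
By \eqref{eq:form} and \eqref{eq:resolvent}, it follows that
\[
\Delta(s):=\int\tr(H+s)^{-1}d\mu-\cR(s)\ge0 .
\]
Moreover, if $\Delta(s)=0$, then the maximizer in \eqref{eq:resolvent} equals $(H+s)^{-1}$ and is parallel. Since
\[
\int_0^\tau\tr(H+s)^{-1}ds=n\log\tau-\log\det H+\log\det(\Id+H/\tau),
\]
Proposition \ref{prop:key} gives
\[
2S(\mu)+\int\log\det H\,d\mu-n\log(2\pi e)\le\int\log\det(\Id+H/\tau)\,d\mu-\int_0^\tau\Delta(s)\,ds .
\]
As $\tau\to\infty$, the first term on the right tends to zero by dominated convergence. This proves \eqref{eq:main}.

\medskip
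Gaussian measures give equality by direct computation. Suppose conversely that equality holds. Then $\Delta(s)=0$ for some $s>0$, so $(H+s)^{-1}$ is parallel and belongs to $\Dom(a)$. An invertible tensor cannot annihilate $\nu$, so $\Sigma$ is empty. The tensor $H$ is parallel, and its distinct eigenvalues $\lambda_i$ are positive constants.

By de Rham's theorem, the universal cover of $M$ is a Riemannian product of manifolds $(M_i,g_i)$, of dimensions $n_i$, tangent to the eigenspaces of $H$. The tensor $\Hess\vphi=H-\Ric$ has no mixed components. The lift of $\vphi$ is therefore a sum of functions $\vphi_i:M_i\to\RR$, and $\Ric+\Hess\vphi_i=\lambda_ig_i$. In other words, each factor is a complete gradient shrinking Ricci soliton.

We use the following facts about a complete soliton $(N,\hat g,f)$ of dimension $k$, normalized so that $\Ric+\Hess f=\hat g/2$ and $\mathrm{Scal}+|\nabla f|^2=f$.
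\begin{itemize}
\item The integral $\cV:=(4\pi)^{-k/2}\int e^{-f}d\Vol$ is finite, and $\int fe^{-f}d\Vol=\frac k2\int e^{-f}d\Vol$. This follows from the identity $\Delta f-|\nabla f|^2=\frac k2-f$ and the growth estimates of \cite{CZ}; see also \cite{CN}.
\item $\cV\le1$, and $\cV=1$ only if $N$ is Euclidean and $f$ is quadratic. This is due to Yokota \cite{Yo1,Yo2}.
\end{itemize}
Let $\mu_i$ be the probability measure on $M_i$ proportional to $e^{-\vphi_i}\Vol$. After rescaling, the first fact gives
\[
S(\mu_i)=\frac{n_i}2\log\frac{2\pi e}{\lambda_i}+\log\cV_i .
\]
It also shows that the universal covering has finite degree $d$, whence $\sum S(\mu_i)=S(\mu)+\log d$. Equality in \eqref{eq:main} now reads $\sum\log\cV_i=\log d$. By the second fact, $d=1$ and every factor is a Euclidean space with a Gaussian measure. This finishes the proof of Theorem \ref{thm:main}.\qed

\section{Closed manifolds and convex bodies}\label{sec:applications}

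\subsection{Proof of Theorem \ref{thm:bishop}}

For (i), take $\vphi\equiv\log\Vol(M)$ in Theorem \ref{thm:main}. This gives
\[
\Vol(M)^2\exp\big(\overline{\log\det\Ric}\big)\le(2\pi e)^n .
\]
By Stirling's formula, for $n\ge2$,
\[
\frac{(2\pi e)^n}{(n-1)^n\Vol(S^n)^2}\le\frac1{2e}\Big(\frac{n+1}{n-1}\Big)^ne^{\frac1{3(n+1)}}\le\frac{9e^{1/9}}{2e}<1.37^2 ,
\]
and (i) follows.

\medskip
For (ii), we apply Theorem \ref{thm:main} to the cone over $M$, after modifying its tip. Fix $\delta>0$, set $\hat g=g/(1+\delta)$, and let $\rho_1,\dots,\rho_n$ be the eigenvalues of $\Ric$ with respect to $\hat g$. Let $X=[r_0,\infty)\times M$, with the metric $g_X=dr^2+f^2\hat g$ and the weight $\vphi_1$ given by Lemma \ref{lem:cap}. Choose $F=F(r)$ with $F'=f$ and $F=r^2/2$ for $r\ge1$. Then $\Hess F=f'g_X$. For $\eps>0$ let
\[
\vphi:=\vphi_1+\eps^2F+\log Z,
\]
where the constant $Z$ makes $\mu=e^{-\vphi}\Vol$ a probability measure on $X$. We have $\Ric_\vphi\ge\eps^2f'g_X$ everywhere, and $\log f'$ is integrable near $r_0$. For $r\ge1$, the eigenvalues of $\Ric_\vphi$ are
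\[
\eps^2\qquad\text{and}\qquad\eps^2+\frac{\rho_i-(n-1)}{r^2},\quad i=1,\dots,n .
\]

The compact manifolds $\{r\le R\}$ have convex boundary. Applying Theorem \ref{thm:main} to them and letting $R\to\infty$, we see that \eqref{eq:main} holds on $X$, in dimension $n+1$.

Now let $\eps\to0$. The measure of $\{r\le1\}$ tends to zero. The law of $(\eps r)^2$ tends to that of a chi-squared random variable $\xi$ with $n+1$ degrees of freedom, and
\[
2S(\mu)=(n+1)\log\frac{2\pi e}{\eps^2}+2\log\frac{\Vol_{\hat g}(M)}{\Vol(S^n)}+o(1).
\]
By Fatou's lemma,
\[
2\log\frac{\Vol_{\hat g}(M)}{\Vol(S^n)}+\sum_{i=1}^n\overline{\mathbb E\log\Big(1+\frac{\rho_i-(n-1)}{\xi}\Big)}\le0 .
\]
Letting $\delta\to0$, we obtain the same inequality for $\hat g=g$.

For $c>0$ the function $\xi\mapsto\log(1+c/\xi)$ is strictly convex, and $\mathbb E\xi=n+1$. Jensen's inequality therefore gives (ii), with strict inequality unless $\Ric=(n-1)g$. In that case equality means $\Vol(M)=\Vol(S^n)$, and $M$ is the unit sphere by the equality case of Bishop's theorem \cite{Ch}.\qed

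\subsection{Proof of Theorem \ref{thm:body}}

Let $V=\Vol(K)$, $\mu=\Vol/V$ and $\Sigma=\partial K$, and let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures. We may assume that $\log\kappa$ is $\sigma$-integrable, since otherwise the left-hand side of \eqref{eq:body} vanishes. We estimate $\cR(s)$ along the inward normal geodesics; a related scalar trace inequality appears in \cite{YZ}.

\medskip
For $x\in\Sigma$, let $\ell(x)$ be the cut distance of the inward normal geodesic from $x$. Let $J(r)$, for $0\le r<\ell$, be the Jacobian of the normal exponential map along it. Then $J(0)=1$ and $h(x)=\int_0^\ell J\,dr$. Since $\Ric\ge0$, the function $J^{1/(n-1)}$ is concave \cite{HK}. Its derivative at $0$ is $-\sum\kappa_i/(n-1)$, so
\begin{equation}\label{eq:HK}
h\sum_{i=1}^{n-1}\kappa_i\le\frac{n-1}n .
\end{equation}
Set $j(r):=\int_r^\ell J$. Log-concavity gives $J(r+r')\le J(r)J(r')$, hence $j\le hJ$ and
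\begin{equation}\label{eq:hardy}
\int_0^\ell\frac{j^2}J\,dr\le h^2\int_0^\ell J\,dr=h^3 .
\end{equation}

Let $Q\in\Dom(a)$. Along the geodesic, take a parallel orthonormal frame $e_1,\dots,e_n$ which at $x$ consists of the principal directions and $e_n=\nu$. For almost every $x$, the functions $Q_i(r):=\langle Qe_i,e_i\rangle$ are locally absolutely continuous, and $Q_n(0)=0$. Define
\[
b_i:=\kappa_iQ_i(0)^2+\frac12\int_0^\ell(Q_i')^2J\,dr,\qquad y_i:=\frac1h\int_0^\ell Q_iJ\,dr,
\]
omitting the term with $\kappa_i$ when $i=n$. By \eqref{eq:form},
\[
a(Q,Q)\ge\frac1V\int_\Sigma\sum_ib_i\,d\cH^{n-1}.
\]
Also $(\Id,Q)=\int\sum_iy_i\,d\sigma$ and $(Q,Q)\ge\int\sum_iy_i^2\,d\sigma$.

Since $hy_i=hQ_i(0)+\int_0^\ell Q_i'\,j\,dr$, the Cauchy--Schwarz inequality and \eqref{eq:hardy} give $b_i\ge h\gamma_iy_i^2$, where
\[
\frac1{\gamma_i}:=\frac h{\kappa_i}+2h^2\quad(i<n),\qquad\frac1{\gamma_n}:=2h^2 .
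\]
Substituting these estimates in \eqref{eq:resolvent} and maximizing over each $y_i$, we find
\[
\cR(s)\le\int_\Sigma\sum_{i=1}^n\frac1{s+\gamma_i}\,d\sigma .
\]
Proposition \ref{prop:key}, in the limit $\tau\to\infty$, now yields
\[
2\log V-n\log(2\pi e)\le\int_\Sigma\log\prod_{i=1}^n\frac1{\gamma_i}\,d\sigma .
\]
By \eqref{eq:HK} and the arithmetic-geometric mean inequality,
\[
\prod_{i=1}^n\frac1{\gamma_i}=\frac{2h^{n+1}}\kappa\prod_{i=1}^{n-1}(1+2h\kappa_i)\le2e^{2-\frac2n}\cdot\frac{h^{n+1}}\kappa .
\]
Stirling's formula gives $(2\pi e)^n\le\pi e^{1/(3n)}n^{n+1}\omega_n^2$. Altogether,
\[
V^2\exp\left(\int_\Sigma\log\frac\kappa{h^{n+1}}\,d\sigma\right)\le2\pi e^2\,n^{n+1}\omega_n^2,
\]
which is \eqref{eq:body}. If $\kappa\ge1$, then $\sum\kappa_i\ge n-1$, so $h\le1/n$ by \eqref{eq:HK}. Hence $V^2\le2\pi e^2\omega_n^2<49\,\omega_n^2$.\qed

\appendix

\section{Appendix}

\subsection{Channels at small scales}

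\begin{lemma}\label{lem:local}
Let $(M,g,\mu)$ be an $n$-dimensional weighted manifold, let $B\subseteq M$ be compact and let $\eta>0$. For every sufficiently large $\Theta$ there is a $\Theta$-channel $u$ with
\[
D_u\ge\vphi+\frac n2\log\frac\Theta{2\pi e}-\eta\qquad\text{on }B .
\]
\end{lemma}

\begin{proof}
If $M$ has boundary, extend $M$, $g$ and $\vphi$ slightly across it. Choose a smooth function $\beta:M\to[0,\pi/2]$ which vanishes on $B$ and equals $\pi/2$ outside a compact set $B'$. Choose $\varrho>0$ smaller than the injectivity radius on a compact neighborhood of $B'$ containing its $3\varrho$-neighborhood. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,\varrho)$. For $x$ near $B'$ and $\alpha>0$ define
\[
k(x,y):=Z(x)^{-1}\zeta(d(x,y))^2e^{-\alpha d(x,y)^2/2},
\]
where $Z(x)$ is chosen so that $\int k(x,y)\,dy=1$, and $dy$ denotes Riemannian volume.

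Laplace's method in normal coordinates gives the following as $\alpha\to\infty$, uniformly for $x\in B'$ and for $y$ in the closed $\varrho$-neighborhood $E$ of $B'$:
\begin{align*}
4\int\nabla_x\sqrt k\otimes\nabla_x\sqrt k\,dy&=(\alpha+o(\alpha))\,\Id,&
\int k\log k\,dy&=\frac n2\log\frac\alpha{2\pi e}+o(1),\\
\int_{B'}k(x,y)\,d\mu(x)&\le(1+o(1))e^{-\vphi(y)},&
\int k(x,y)\vphi(y)\,dy&=\vphi(x)+o(1).
\end{align*}
Partition $E$ into finitely many Borel sets $E_j$ of positive volume, and set
\[
u_0:=\sin^2\beta,\qquad u_j:=\cos^2\beta\int_{E_j}k(\cdot,y)\,dy .
\]
Discard those functions which vanish identically. The rest sum to $1$. By Cauchy--Schwarz, their Fisher tensor is at most $4\nabla\beta\otimes\nabla\beta+(\alpha+o(\alpha))\Id$. On $B$ we have $u_0=0$ and
\[
D_u=\sum_ju_j\log\frac{u_j}{\Vol(E_j)}-\sum_ju_j\log\frac{\int u_j\,d\mu}{\Vol(E_j)}.
\]
If the partition is fine enough, depending on $\alpha$, then uniform continuity and the estimates above give
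\[
D_u\ge\frac n2\log\frac\alpha{2\pi e}+\vphi-o(1)\qquad\text{on }B .
\]
Finally, replace each $u_j$ by $(1-\eps)u_j+\eps/N$, where $N$ is the number of functions. This makes them bounded below and does not increase the Fisher tensor. For small $\eps$ it changes $D_u$ by an arbitrarily small amount, uniformly. Taking $\alpha=\Theta/(1+\eta/n)$ proves the lemma.
\end{proof}

\subsection{Modifying the tip of a cone}

\begin{lemma}\label{lem:cap}
Let $(M,\hat g)$ be a closed manifold of dimension $n\ge2$ with $\Ric\ge(1+\delta)(n-1)\hat g$, where $\delta>0$. There exist $r_0<1$ and smooth functions $f>0$ and $\vphi_1$ on $[r_0,\infty)$ such that:
\begin{enumerate}[(i)]
\item $f(r)=r$ and $\vphi_1(r)=0$ for $r\ge1$;
\item $f'(r_0)=0$, $f''(r_0)>0$, and $f'>0$ on $(r_0,\infty)$;
\item the metric $dr^2+f^2\hat g$ on $[r_0,\infty)\times M$ satisfies $\Ric_{\vphi_1}\ge0$.
\end{enumerate}
\end{lemma}

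\begin{proof}
For $b<0$ sufficiently negative, choose a smooth function $Y:[b,\infty)\to[0,1]$ with
\[
Y(b)=0,\qquad Y'(b)>0,\qquad0\le Y'\le2\delta,\qquad Y=1\text{ on }[0,\infty).
\]
Solve $f''=Y'(\log f)/(2f)$ with initial value $e^b$ and initial derivative $0$. Then $(f')^2=Y(\log f)$, so $0\le f'\le1$ and $0\le ff''\le\delta$. Translate the variable so that $f(1)=1$, and let $r_0$ be the initial point. Define $\vphi_1$ by $\vphi_1''=nf''/f$ and $\vphi_1=0$ on $[1,\infty)$. Then (i) and (ii) hold. Since $f$ is increasing,
\[
\vphi_1'(r)=-n\int_r^1\frac{f''}f\ge-\frac{n(1-f'(r))}{f(r)}\qquad\text{for }r\le1 .
\]
The radial component of $\Ric_{\vphi_1}$ is $-nf''/f+\vphi_1''=0$, and its mixed components vanish. For a unit vector $v$ tangent to $M$,
\begin{align*}
f^2\Ric_{\vphi_1}(v,v)&\ge(1+\delta)(n-1)-(n-1)(f')^2-ff''+ff'\vphi_1'\\
&\ge(1-f')(n-1-f')\ge0 .\qedhere
\end{align*}
\end{proof}

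\end{document}
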